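\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\JI}{\operatorname{JI}^c}
\newcommand{\MI}{\operatorname{MI}^c}
\newcommand{\LM}{\operatorname{LM}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title[Left modularity and extremality beyond weak atomicity]{Left modularity and extremality beyond weak atomicity and well-separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asai, Iyama, Mousavand and Paquette proved that left modularity and extremality are equivalent for well-separated $\kappa$-lattices, and also for weakly atomic completely semidistributive lattices. We study how far this equivalence extends. We introduce densely semidistributive lattices, which include all well-separated $\kappa$-lattices and all completely semidistributive lattices. The equivalence holds for the weakly atomic ones, and the hypothesis is necessary: a weakly atomic $\kappa$-lattice is left modular if and only if it is extremal and densely semidistributive. We then remove weak atomicity. A bi-spatial densely semidistributive lattice is left modular exactly when an explicit enlargement of its labelling quiver is acyclic. An arbitrary completely semidistributive lattice is left modular exactly when each interval with at least three elements has a nontrivial left modular element. Finally, every left modular $\kappa$-lattice is extremal, but the converse fails, even under complete semidistributivity.
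\end{abstract}

\maketitle
\tableofcontents

\section{Summary and main results}\label{sec:summary}

\subsection{Summary}
All lattices in this paper are complete. Terms not explained in this section are defined in Sections \ref{sec:prelim} and \ref{sec:kappa}.

Left modular lattices \cite{BS,LS} and extremal lattices \cite{Ma} are two generalizations of finite distributive lattices, and a finite lattice with both properties is called trim \cite{Th}. For finite semidistributive lattices the two properties agree. Thomas and Williams \cite{TW} showed that extremality implies left modularity, and M\"uhle \cite{Mu} showed the converse. Further equivalent conditions in the finite case appear in \cite{Se,CS}.

Motivated by lattices of torsion classes, Asai, Iyama, Mousavand and Paquette extended both notions to infinite lattices. Their main result \cite[Theorem 1.1]{AIMP} proves the equivalence for two families: the well-separated $\kappa$-lattices of Reading, Speyer and Thomas \cite{RST}, and the weakly atomic completely semidistributive lattices. Neither family contains the other, and both consist of weakly atomic $\kappa$-lattices.

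One would like to have the equivalence for all $\kappa$-lattices, or for all completely semidistributive lattices. We prove one implication in both of these classes, and show that the other fails even in their intersection. We then identify what is missing. For weakly atomic $\kappa$-lattices it is a semidistributive law at cover relations. For completely semidistributive $\kappa$-lattices it is the acyclicity of a quiver which also detects intervals without cover relations.

\subsection{Outline}
The results are stated in Subsection \ref{sub:main}. Section \ref{sec:prelim} fixes terminology and introduces dense semidistributivity. Section \ref{sec:kappa} treats arbitrary $\kappa$-lattices and settles the weakly atomic case. In Section \ref{sec:dense} we characterize left modularity without weak atomicity. Section \ref{sec:examples} contains the counterexamples and ends with a question.

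\subsection{Main Results}\label{sub:main}
We call an interval $[y,z]$ with $y<z$ \emph{labelled} if there is a least $x$ with $y\vee x=z$ and a greatest $x$ with $z\wedge x=y$. Complete semidistributivity says that all such intervals are labelled. We say that $L$ is \emph{densely semidistributive} if every such interval contains a labelled one. All well-separated $\kappa$-lattices have this property too (Corollary \ref{cor:families}).

The \emph{labelling quiver} $Q_L$ of \cite{AIMP} has the completely join-irreducible elements as vertices, with an arrow $i\to j$ when $i\ne j$ and $i\not\le\kappa(j)$. We enlarge it to a quiver $\hQ_L$ by drawing $i\to j$ whenever $i\neq j$ and there are $y<z$ in $L$ with
\[
z\le y\vee i\qquad\text{and}\qquad z\wedge\kappa(j)\le y .
\]

\begin{theorem}[Propositions \ref{prop:splitchain} and \ref{prop:orders}, Theorems \ref{thm:wa} and \ref{thm:hatQ}]\label{thm:A}
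Let $L$ be densely semidistributive.
\begin{enumerate}
\item If $L$ is left modular, then $L$ is extremal.
\item If $L$ is weakly atomic, then $L$ is left modular if and only if it is extremal, if and only if $Q_L$ is acyclic.
\item If $L$ is bi-spatial, then $L$ is extremal if and only if $Q_L$ is acyclic, and $L$ is left modular if and only if $\hQ_L$ is acyclic.
\end{enumerate}
\end{theorem}

Part (2) contains both halves of \cite[Theorem 1.1]{AIMP}, and applies to lattices in neither of the two families (Remark \ref{rem:product}). Part (3) applies to every completely semidistributive $\kappa$-lattice. The next result shows that, among weakly atomic $\kappa$-lattices, the hypothesis of part (2) is the weakest possible.

\begin{theorem}[Propositions \ref{prop:splitchain}, \ref{prop:orders} and \ref{prop:covers}, Theorem \ref{thm:wa}]\label{thm:B}
Let $L$ be any $\kappa$-lattice.
\begin{enumerate}
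\item $L$ is extremal if and only if $Q_L$ is acyclic.
\item If $L$ is left modular, then $L$ is extremal and all its covers are labelled.
\item If $L$ is weakly atomic, then $L$ is left modular if and only if it is extremal and densely semidistributive.
\end{enumerate}
\end{theorem}

A completely semidistributive lattice may have no completely join-irreducible elements at all. Our third theorem does not refer to them. Its first part was known for weakly atomic completely semidistributive lattices \cite[Theorem 1.3]{AIMP}.

\begin{theorem}[Proposition \ref{prop:sublattice} and Theorem \ref{thm:local}]\label{thm:C}\leavevmode
\begin{enumerate}
\item The left modular elements of a densely semidistributive lattice form a complete distributive sublattice.
\item A completely semidistributive lattice is left modular if and only if every interval with at least three elements has an element, other than its endpoints, which is left modular in that interval.
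\end{enumerate}
\end{theorem}

Finally, extremality alone is not enough.

\begin{theorem}[Theorems \ref{thm:universal} and \ref{thm:csd}]\label{thm:D}\leavevmode
\begin{enumerate}
\item Every complete lattice $K$ with at least two elements is isomorphic to an interval of an extremal $\kappa$-lattice $L_K$ which is not left modular. If $K$ is countable, weakly atomic or semidistributive, then so is $L_K$.
\item There is a completely semidistributive $\kappa$-lattice which is extremal but not left modular.
\end{enumerate}
\end{theorem}

Thus, even for $\kappa$-lattices, neither ``weakly atomic'' nor ``completely'' can be deleted from \cite[Theorem 1.1(2)]{AIMP}. Part (1) is an analogue of Markowsky's theorem that every finite lattice is an interval of an extremal lattice \cite[Theorem 14]{Ma}. In contrast, intervals of finite extremal semidistributive lattices are always extremal \cite{Th,TW}.

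\section{Preliminaries and background}\label{sec:prelim}

We recall the standard notions, following \cite{RST,AIMP}, and then discuss labelled intervals.

\subsection{Lattice theory}
Let $L$ be a complete lattice, with least element $\hat0$ and greatest element $\hat1$. An interval $[y,z]$ is \emph{proper} if $y<z$. It is a \emph{cover}, written $y\lessdot z$, if it has exactly two elements. The lattice is \emph{weakly atomic} if every proper interval contains a cover. A maximal chain is closed under arbitrary joins and meets, and consecutive elements of it form a cover of $L$.

The set $\JI(L)$ of \emph{completely join-irreducible} elements consists of those $j$ for which $\{x\mid x<j\}$ has a greatest element $j_*$. The set $\MI(L)$ and the elements $m^*$ are defined dually. We say that $L$ is \emph{bi-spatial} if every element is a join of elements of $\JI(L)$ and a meet of elements of $\MI(L)$. Note that a join-dense subset of $L$ must contain $\JI(L)$.

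We say that \emph{$\kappa$ is defined on $L$} if the formulas
\[
\kappa(j)=\max\{x\mid x\wedge j=j_*\},\qquad \kappa^d(m)=\min\{x\mid x\vee m=m^*\}
\]
give mutually inverse bijections between $\JI(L)$ and $\MI(L)$. In that case, for $m=\kappa(j)$,
\begin{equation}\label{eq:kappa}
\bigl(x\ge j_*,\ x\not\ge j\bigr)\Rightarrow x\le m,\qquad
\bigl(x\le m^*,\ x\not\le m\bigr)\Rightarrow x\ge j .
\end{equation}
A \emph{$\kappa$-lattice} is a bi-spatial lattice on which $\kappa$ is defined. It is \emph{well-separated} if $z\not\le y$ implies that $j\le z$ and $y\le\kappa(j)$ for some $j\in\JI(L)$.

The lattice is \emph{completely semidistributive} if, for every nonempty family $(x_i)$, the equalities $y\vee x_i=z$ for all $i$ imply $y\vee\bigwedge_i x_i=z$, and dually. It is \emph{semidistributive} if this holds for finite families.

An element $t$ is \emph{left modular} if $(y\vee t)\wedge z=y\vee(t\wedge z)$ whenever $y\le z$. These elements form the set $\LM(L)$. A \emph{left modular chain} is a maximal chain of $L$ contained in $\LM(L)$, and $L$ is \emph{left modular} if it has one.

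\begin{definition}
Let $s,t\in L$. An \emph{$(s,t)$-obstruction} is a proper interval $[y,z]$ with $z\le y\vee s$ and $z\wedge t\le y$. We write $s\trianglelefteq t$ if there is none. An \emph{obstruction for $t$} is a $(t,t)$-obstruction.
\end{definition}

Proper subintervals of an $(s,t)$-obstruction are again $(s,t)$-obstructions, and $s'\le s\trianglelefteq t\le t'$ implies $s'\trianglelefteq t'$. We use the following familiar criterion (cf.\ \cite[Theorem 1.4]{LS}) without further comment.

\begin{lemma}
An element $t$ is left modular if and only if $t\trianglelefteq t$.
\end{lemma}

\begin{proof}
An obstruction $[y,z]$ has $(y\vee t)\wedge z=z$ and $y\vee(t\wedge z)=y$. Conversely, if $y\le z$ and the interval $[\,y\vee(t\wedge z),\,(y\vee t)\wedge z\,]$ is proper, then it is an obstruction for $t$.
\end{proof}

\subsection{Labelled intervals}

\begin{definition}
A proper interval $[y,z]$ is \emph{labelled} if both
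\[
p(y,z)=\min\{x\in L\mid y\vee x=z\}\quad\text{and}\quad q(y,z)=\max\{x\in L\mid z\wedge x=y\}
\]
exist. The lattice $L$ is \emph{densely semidistributive} if every proper interval contains a labelled interval.
\end{definition}

This condition is self-dual. It forces every cover to be labelled, and for weakly atomic lattices it says nothing more. If $\kappa$ is defined on $L$, we say that $j\in\JI(L)$ \emph{separates} $[y,z]$ if $j\le z$ and $y\le\kappa(j)$. The next two lemmas are standard for completely semidistributive lattices; see \cite[Section 3]{RST} and \cite[Section 9]{Th2}.

\begin{lemma}\label{lem:labels}
If $u\lessdot v$ is labelled, then $p=p(u,v)$ lies in $\JI(L)$ and $p_*=p\wedge u$. If every cover is labelled, then $\kappa$ is defined on $L$. If moreover $L$ is weakly atomic, then it is a $\kappa$-lattice.
\end{lemma}

\begin{proof}
If $x<p$, then $u\vee x<v$, so $x\le u$. Since $p\not\le u$, the first claim follows. Dually, $q=q(u,v)$ lies in $\MI(L)$ and $q^*=q\vee v$.

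Let all covers be labelled. For $j\in\JI(L)$, the element $m=q(j_*,j)=\kappa(j)$ lies in $\MI(L)$, and $m^*=m\vee j$. So $\kappa^d(m)\le j$. As $\kappa^d(m)\not\le m$ and $j_*\le m$, we get $\kappa^d(m)=j$. Dually $\kappa\kappa^d$ is the identity.

Finally, let $x'$ be the join of the elements of $\JI(L)$ below $x$. A cover $u\lessdot v$ in $[x',x]$ would give $p(u,v)\le x$ and $p(u,v)\not\le x'$. So weak atomicity gives $x'=x$, and dually.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\kappa$ be defined on $L$. An interval contains a labelled cover if and only if some $j\in\JI(L)$ separates it. If $j$ separates a cover $y\lessdot z$, then $p(y,z)=j$ and $q(y,z)=\kappa(j)$.
\end{lemma}

\begin{proof}
If $u\lessdot v$ is labelled and $j=p(u,v)$, then $u\wedge j=j_*$. Hence $j$ separates $[u,v]$ and every interval containing it.

Conversely, let $j$ separate $[y,z]$. Put $m=\kappa(j)$, $v=y\vee j$ and $u=v\wedge m$. Then $y\le u<v\le z$, $j_*\le u$, $v\le m^*$ and $u\vee j=v$. By \eqref{eq:kappa}, every $x\le v$ with $x\not\le u$ satisfies $x\ge j$. So $u\lessdot v$ and $p(u,v)=j$. If $x\wedge v=u$, then $x\ge j_*$ and $x\not\ge j$, so $x\le m$. Thus $q(u,v)=m$.
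\end{proof}

\begin{corollary}\label{cor:families}
Completely semidistributive lattices are densely semidistributive. Well-separated $\kappa$-lattices are weakly atomic and densely semidistributive.
\end{corollary}

\begin{proof}
The first claim holds by definition. In a well-separated $\kappa$-lattice every proper interval is separated, so Lemma \ref{lem:separate} applies.
\end{proof}

\section{Left modularity and extremality for $\kappa$-lattices}\label{sec:kappa}

In this section we prove Theorem \ref{thm:B} and the first two parts of Theorem \ref{thm:A}. The arguments of Subsection \ref{sub:extremal} are adapted from \cite[Sections 3.2 and 4.3]{AIMP}, where they are given under stronger hypotheses.

\subsection{Extremal chains and the labelling quiver}\label{sub:extremal}
Assume that $\kappa$ is defined on $L$. We call $t\in L$ \emph{splitting} if each $j\in\JI(L)$ satisfies $j\le t$ or $t\le\kappa(j)$. The two cases exclude each other. The following is \cite[Definition 3.2]{AIMP}; as is done there, we take the bijection between $\JI(L)$ and $\MI(L)$ to be $\kappa$.

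\begin{definition}
A maximal chain $\X$ is \emph{extremal} if the following hold.
\begin{enumerate}
\item[(E1)] Every element of $\X$ is splitting.
\item[(E2)] For each cover $a\lessdot b$ in $\X$, exactly one $j\in\JI(L)$ has $j\le b$ and $j\not\le a$, exactly one $m\in\MI(L)$ has $a\le m$ and $b\not\le m$, and $m=\kappa(j)$.
\end{enumerate}
The lattice is \emph{extremal} if it has an extremal chain.
\end{definition}

\begin{lemma}\label{lem:split}\leavevmode
\begin{enumerate}
\item Every left modular element is splitting.
\item If $j$ separates an $(s,t)$-obstruction, then $s\not\le\kappa(j)$ and $j\not\le t$. In particular, an obstruction for a splitting element contains no labelled cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t\in\LM(L)$ and $j\not\le t$, then $(j_*\vee t)\wedge j=j_*\vee(t\wedge j)=j_*$, so $t\le\kappa(j)$.

(2) Let $[y,z]$ be the obstruction. If $s\le\kappa(j)$, then $j\le y\vee s\le\kappa(j)$. If $j\le t$, then $j\le z\wedge t\le y\le\kappa(j)$. Both are impossible. Now apply Lemma \ref{lem:separate}.
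\end{proof}

\begin{proposition}\label{prop:splitchain}
Let $L$ be a $\kappa$-lattice or a densely semidistributive lattice. Then \textup{(E1)} implies \textup{(E2)}. In particular, every left modular chain is extremal.
\end{proposition}

\begin{proof}
Assume (E1), and let $a\lessdot b$ in $\X$. Some $j\in\JI(L)$ has $j\le b$ and $j\not\le a$, by bi-spatiality or by Lemma \ref{lem:labels}. Any such $j$ separates $[a,b]$, since $a$ is splitting. So $j=p(a,b)$ is unique, by Lemma \ref{lem:separate}. Clearly $a\le\kappa(j)$ and $b\not\le\kappa(j)$. If also $a\le\kappa(k)$ and $b\not\le\kappa(k)$, then $k\le b$ because $b$ is splitting. Hence $k$ separates $[a,b]$, and $k=j$. The last assertion follows from Lemma \ref{lem:split}(1).
\end{proof}

Put $\varphi(t)=\{j\in\JI(L)\mid j\le t\}$. A set of vertices of a quiver is \emph{successor-closed} if no arrow leaves it. A total order $\preceq$ on $\JI(L)$ is \emph{admissible} if $j\prec i$ for every arrow $i\to j$ of $Q_L$. For such an order, let
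\[
\X_\preceq=\bigl\{\textstyle\bigvee S \bigm| S\text{ is an initial segment for }\preceq\bigr\}.
\]

\begin{proposition}\label{prop:orders}
Let $L$ be a $\kappa$-lattice.
\begin{enumerate}
\item The map $\varphi$ is a bijection from the splitting elements to the successor-closed sets of $Q_L$, with inverse $S\mapsto\bigvee S=\bigwedge_{j\notin S}\kappa(j)$.
\item The extremal chains are the chains $\X_\preceq$ with $\preceq$ admissible. Hence $L$ is extremal if and only if $Q_L$ is acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $t$ be splitting, $i\le t$ and $i\to j$. Then $t\not\le\kappa(j)$, so $j\le t$. Conversely, let $S$ be successor-closed and $t=\bigvee S$. For $j\notin S$, all elements of $S$ lie below $\kappa(j)$, so $t\le\kappa(j)$. Thus $t$ is splitting, $\varphi(t)=S$, and $t\le\kappa(j)$ holds exactly for $j\notin S$. Bi-spatiality gives the rest.

(2) By (1), $\X_\preceq$ is a chain of splitting elements. If $x$ is comparable with all of them, then $\varphi(x)$ is comparable with every initial segment, and so is itself an initial segment. Hence $\X_\preceq$ is maximal, and it is extremal by Proposition \ref{prop:splitchain}.

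Conversely, let $\X$ be extremal. For $j\in\JI(L)$, put
\[
a_j=\bigvee\{x\in\X\mid j\not\le x\},\qquad b_j=\bigwedge\{x\in\X\mid j\le x\}.
\]
Then $a_j\le\kappa(j)$ and $j\le b_j$, so $a_j\lessdot b_j$. By (E2), the map $j\mapsto b_j$ is injective, and it pulls back the order of $\X$ to a total order $\preceq$. If $i\prec j$, then $i\le b_i\le a_j\le\kappa(j)$, so $\preceq$ is admissible. Each $\varphi(x)$ with $x\in\X$ is an initial segment. Hence $\X\subseteq\X_\preceq$, and equality holds by maximality.

The last claim follows because every partial order extends to a total order.
\end{proof}

\subsection{Left modular $\kappa$-lattices}
For finite extremal lattices, Thomas and Williams recognize left modularity by a condition on covers \cite[Section 3]{TW}. The necessity of such a condition persists in all $\kappa$-lattices.

\begin{proposition}\label{prop:covers}
In a left modular $\kappa$-lattice, every cover is labelled.
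\end{proposition}

\begin{proof}
Let $\X$ be a left modular chain; it is extremal. Given $y\lessdot z$, put
\begin{equation}\label{eq:X01}
\X_0=\{x\in\X\mid x\wedge z\le y\},\qquad \X_1=\{x\in\X\mid z\le x\vee y\}.
\end{equation}
These sets are disjoint by left modularity, and their union is $\X$ because $y\lessdot z$. Put $a=\bigvee\X_0$ and $b=\bigwedge\X_1$.

Let $i\in\JI(L)$ with $i\le a\wedge z$. Then $a\not\le\kappa(i)$, so $x\not\le\kappa(i)$ for some $x\in\X_0$. As $x$ is splitting, $i\le x\wedge z\le y$. It follows that $a\in\X_0$. Dually $b\in\X_1$, and so $a\lessdot b$.

Let $j$ be the element given by (E2) for this cover. We have $b\wedge z\not\le y$ and $a\wedge z\le y$, so $b\wedge z\not\le a$. Some element of $\JI(L)$ is therefore below $b\wedge z$ and not below $a$, and it must be $j$. Thus $j\le z$. Dually $y\le\kappa(j)$, and Lemma \ref{lem:separate} finishes the proof.
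\end{proof}

\begin{theorem}\label{thm:wa}
Let $L$ be weakly atomic.
\begin{enumerate}
\item If $L$ is densely semidistributive, then its left modular elements are its splitting elements. So $L$ is left modular if and only if it is extremal, if and only if $Q_L$ is acyclic.
\item If $L$ is a $\kappa$-lattice, then it is left modular if and only if it is extremal and densely semidistributive.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:labels}, $L$ is a $\kappa$-lattice. Every proper interval contains a labelled cover, so Lemma \ref{lem:split} gives the first claim. Propositions \ref{prop:splitchain} and \ref{prop:orders} give the second.

(2) Combine (1) with Propositions \ref{prop:splitchain} and \ref{prop:covers}.
\end{proof}

\begin{remark}\label{rem:product}
There is a well-separated $\kappa$-lattice that is not completely semidistributive, and a weakly atomic completely semidistributive lattice that is not well-separated; see \cite[Examples 3.22 and 3.25]{RST} and \cite[Remark 4.11]{AIMP}. The product of these two lattices is weakly atomic and densely semidistributive. It lies in neither family, since both families are closed under taking direct factors.
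\end{remark}

For an arbitrary $\kappa$-lattice, the left modular chains can be described as follows. Put
\[
A(y,z)=\{j\in\JI(L)\mid j\le z,\ j\not\le y\},\quad
B(y,z)=\{k\in\JI(L)\mid y\le\kappa(k),\ z\not\le\kappa(k)\}.
\]

\begin{proposition}\label{prop:general}
Let $\preceq$ be an admissible order for a $\kappa$-lattice $L$. Then $\X_\preceq$ is left modular if and only if, for all $y<z$, there are $j\in A(y,z)$ and $k\in B(y,z)$ with $j\preceq k$.
\end{proposition}

\begin{proof}
Let $S$ be an initial segment and $t=\bigvee S$. By bi-spatiality and Proposition \ref{prop:orders}(1), we have $z\wedge t\le y$ if and only if $A(y,z)\cap S=\emptyset$, and $z\le y\vee t$ if and only if $B(y,z)\subseteq S$. Some initial segment satisfies both conditions exactly when each element of $B(y,z)$ strictly precedes each element of $A(y,z)$.
\end{proof}

\section{Left modularity for densely semidistributive lattices}\label{sec:dense}

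Throughout this section $L$ is densely semidistributive, but need not be weakly atomic. Left modularity can then no longer be tested on covers, and we work with the relation $\trianglelefteq$ instead. We prove Theorem \ref{thm:A}(3) and Theorem \ref{thm:C}.

\subsection{The sublattice of left modular elements}

\begin{lemma}\label{lem:key}
If $s_i\trianglelefteq t$ for all $i$, then $\bigvee_i s_i\trianglelefteq t$. If $s\trianglelefteq t_i$ for all $i$, then $s\trianglelefteq\bigwedge_i t_i$.
\end{lemma}

\begin{proof}
By duality it is enough to prove the first claim. Put $s=\bigvee_i s_i$, and suppose that $[y,z]$ is an $(s,t)$-obstruction. After shrinking it, we may assume that it is labelled. Put $z_i=(y\vee s_i)\wedge z$. If $y<z_i$, then $[y,z_i]$ is an $(s_i,t)$-obstruction. Hence $z_i=y$, and so $s_i\le q(y,z)$, for every $i$. Then $z\le y\vee s\le q(y,z)$, contradicting $z\wedge q(y,z)=y$.
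\end{proof}

\begin{proposition}\label{prop:sublattice}
The set $\LM(L)$ is closed under arbitrary joins and meets. For $x\in L$ and $t_i\in\LM(L)$, we have
\[
x\wedge\bigvee_i t_i=\bigvee_i(x\wedge t_i),\qquad x\vee\bigwedge_i t_i=\bigwedge_i(x\vee t_i).
\]
In particular, $\LM(L)$ is distributive.
\end{proposition}

\begin{proof}
Put $t=\bigvee_i t_i$. From $t_i\trianglelefteq t_i\le t$ and Lemma \ref{lem:key} we get $t\trianglelefteq t$. Suppose that $[\,\bigvee_i(x\wedge t_i),\,x\wedge t\,]$ is proper, and take a labelled interval $[y,z]$ inside it. Then $t_i\wedge z\le y$, so $(y\vee t_i)\wedge z=y$ and $t_i\le q(y,z)$. This gives $z\le t\le q(y,z)$, a contradiction. The other assertions are dual.
\end{proof}

\subsection{The enlarged labelling quiver}
For a $\kappa$-lattice, the quiver $\hQ_L$ has an arrow $i\to j$ when $i\ne j$ and an $(i,\kappa(j))$-obstruction exists. It contains $Q_L$: if $i\not\le\kappa(j)$, then $[i\wedge\kappa(j),i]$ is such an obstruction. In any $\kappa$-lattice,
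\begin{equation}\label{eq:closed}
t\in\LM(L)\ \Longrightarrow\ \varphi(t)\text{ is successor-closed in }\hQ_L .
\end{equation}
Indeed, if $i\le t$ and $j\not\le t$, then $i\le t\trianglelefteq t\le\kappa(j)$ by Lemma \ref{lem:split}(1).

\begin{theorem}\label{thm:hatQ}
Let $L$ be bi-spatial and densely semidistributive. Then $\varphi$ is an order isomorphism from $\LM(L)$ onto the set of successor-closed sets of $\hQ_L$. Moreover, $L$ is left modular if and only if $\hQ_L$ is acyclic.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:labels}, $L$ is a $\kappa$-lattice. Let $S$ be successor-closed in $\hQ_L$, and hence in $Q_L$. By Proposition \ref{prop:orders}(1), the element $t=\bigvee S$ satisfies $\varphi(t)=S$ and $t=\bigwedge_{j\notin S}\kappa(j)$. We have $i\trianglelefteq\kappa(j)$ for all $i\in S$ and $j\notin S$. The two halves of Lemma \ref{lem:key} give $t\trianglelefteq t$. Together with \eqref{eq:closed}, this proves the first claim.

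A left modular chain is extremal, so it has the form $\X_\preceq$. By the first claim, $\X_\preceq$ is left modular if and only if all initial segments are successor-closed in $\hQ_L$. This says that $j\prec i$ for every arrow $i\to j$ of $\hQ_L$. Such a total order exists precisely when $\hQ_L$ is acyclic, and it is then admissible.
\end{proof}

\begin{remark}
Suppose that $L$ is also weakly atomic. Then every $(i,\kappa(j))$-obstruction is separated by some $l\in\JI(L)$, and Lemma \ref{lem:split}(2) gives $i\not\le\kappa(l)$ and $l\not\le\kappa(j)$. So every arrow of $\hQ_L$ comes from a path of length at most two in $Q_L$. Theorem \ref{thm:hatQ} therefore contains \cite[Theorem 1.2]{AIMP}.
\end{remark}

\subsection{A criterion without irreducible elements}
We now drop bi-spatiality as well.

\begin{lemma}\label{lem:cut}
Let $\X$ be a left modular chain of $L$, and let $[y,z]$ have at least three elements. Then $y<y\vee(x\wedge z)<z$ for some $x\in\X$.
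\end{lemma}

\begin{proof}
Suppose not. Then $\X$ is the disjoint union of the sets $\X_0$ and $\X_1$ defined as in \eqref{eq:X01}. By Proposition \ref{prop:sublattice}, $a=\bigvee\X_0$ lies in $\X_0$ and $b=\bigwedge\X_1$ lies in $\X_1$. So $a\lessdot b$.

Take $y<w<z$. Since $w\le y\vee b$ and $[y,w]$ is not an obstruction for $b$, we have $b\wedge w\not\le y$. As $a\wedge z\le y$, it follows that $b\wedge w\not\le a$, and so $b\le a\vee w$. Now $z\le y\vee b\le w\vee a$ and $z\wedge a\le w$. Thus $[w,z]$ is an obstruction for $a$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $L$ be semidistributive, and let $a\le b$ be in $\LM(L)$. Then $\LM([a,b])\subseteq\LM(L)$.
\end{lemma}

\begin{proof}
First let $a=\hat0$. Suppose that $t\in\LM([\hat0,b])$ has an obstruction $[y,z]$ in $L$. Put $y'=y\wedge b$ and $z'=z\wedge b$. Then
\[
(y'\vee t)\wedge z'=y'\vee(t\wedge z')=y'\qquad\text{and}\qquad y\wedge z'=y'.
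\]
Semidistributivity gives $(y\vee t)\wedge z'=y'$. As $z\le y\vee t$, we get $z'=y'$. So $[y,z]$ is an obstruction for $b$, a contradiction.

In general, $a$ is left modular in $[\hat0,b]$. The dual of the case just proved gives $\LM([a,b])\subseteq\LM([\hat0,b])$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:local}
For a densely semidistributive lattice $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is left modular.
\item Every cover of the lattice $\LM(L)$ is a cover of $L$.
\end{enumerate}
If $L$ is completely semidistributive, they are also equivalent to:
\begin{enumerate}
\item[(3)] Every interval $[y,z]$ with at least three elements has $\LM([y,z])\ne\{y,z\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) If $y,z\in\LM(L)$, the element given by Lemma \ref{lem:cut} lies in $\LM(L)$, by Proposition \ref{prop:sublattice}.

(2)$\Rightarrow$(1) Let $\X$ be a maximal chain of $\LM(L)$. By Proposition \ref{prop:sublattice}, it is closed under the joins and meets of $L$. Suppose that $w\in L\setminus\X$ is comparable with all of $\X$. Then $a=\bigvee\{x\in\X\mid x<w\}$ and $b=\bigwedge\{x\in\X\mid x>w\}$ form a cover of $\LM(L)$, and $a<w<b$. This contradicts (2).

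(1)$\Rightarrow$(3) Let $t=y\vee(x\wedge z)$ be as in Lemma \ref{lem:cut}. An obstruction $[u,v]\subseteq[y,z]$ for $t$ would satisfy $v\le u\vee t\le u\vee x$ and $v\wedge x\le v\wedge t\le u$. It would thus be an obstruction for $x$. So $t\in\LM([y,z])$; compare \cite[Proposition 1.5]{LS}.

(3)$\Rightarrow$(2) This follows from Lemma \ref{lem:trans}.
\end{proof}

\section{Extremal lattices that are not left modular}\label{sec:examples}

We give two constructions, one for each part of Theorem \ref{thm:D}.

\subsection{Arbitrary lattices as intervals}
Let $K$ be a complete lattice with at least two elements. Regard the cardinal $\Lambda=\max(|K|,\aleph_0)$ as an ordinal, and choose a map $c\colon\Lambda\to K$ taking each value on an unbounded set. Let $L_K$ be the set of triples $(u,v,w)$, with ordinals $u,v\le\Lambda$ and $w\in K$, of one of the following types:
\begin{enumerate}
\item[(a)] $u,v<\Lambda$ and $c(v)\le w\le c(u)$;
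\item[(b)] $v=\Lambda$ and $w=\hat0$;
\item[(c)] $u=\Lambda$, $v<\Lambda$ and $w=\hat1$.
\end{enumerate}
Set $(u,v,w)\le(u',v',w')$ if $u\le u'$, $v\ge v'$ and $w\le w'$. We write $u(x),v(x),w(x)$ for the coordinates of $x$, and put $t=(\Lambda,\Lambda,\hat0)$. Exchanging the first two coordinates, and sending $t$ to its counterpart, gives an anti-isomorphism from $L_K$ to $L_{K^{\mathrm{op}}}$. So we may argue by duality.

The least element is $(0,\Lambda,\hat0)$. For a nonempty family $(u_i,v_i,w_i)$, put $u'=\sup u_i$, $v'=\min v_i$ and $w'=\bigvee w_i$. If $u'=\Lambda$, the join of the family is the unique element with first coordinates $(\Lambda,v')$. If $u'<\Lambda$, the join is
\begin{equation}\label{eq:join}
(u,v',w'),\quad\text{where $u$ is the least ordinal with $u\ge u'$ and $w'\le c(u)$.}
\end{equation}
Thus $L_K$ is a complete lattice of cardinality $\Lambda$, and meets are given dually. In particular, $u(y\wedge z)=\min(u(y),u(z))$ and $w(y\wedge z)=w(y)\wedge w(z)$.

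\begin{theorem}\label{thm:universal}
The lattice $L_K$ is a $\kappa$-lattice with the following properties.
\begin{enumerate}
\item It has a unique extremal chain $\X$, and $\LM(L_K)=\X\setminus\{t\}$, where $t\in\X$. In particular, it is extremal and not left modular.
\item It has an interval isomorphic to $K$.
\item If $K$ is weakly atomic, or semidistributive, then so is $L_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Irreducible elements.} For $\alpha<\Lambda$, put $k_\alpha=(\alpha+1,\Lambda,\hat0)$ and $n_\alpha=(\Lambda,\alpha+1,\hat1)$. There is a greatest element $m_\alpha$ with first coordinate $\alpha$, namely $(\alpha,v,c(\alpha))$ with $v$ least such that $c(v)\le c(\alpha)$. Dually, there is a least element $j_\alpha$ with second coordinate $\alpha$, and $w(j_\alpha)=c(\alpha)$.

We have $x\ge k_\alpha$ if and only if $u(x)>\alpha$. The element $k_\alpha$ is completely join-irreducible, with $(k_\alpha)_*=(\alpha,\Lambda,\hat0)$. The equality $x\wedge k_\alpha=(k_\alpha)_*$ means $u(x)=\alpha$, so $\kappa(k_\alpha)=m_\alpha$. Every $x>m_\alpha$ has $u(x)>\alpha$. Hence $m_\alpha$ is completely meet-irreducible, with $m_\alpha^*=m_\alpha\vee k_\alpha$. By \eqref{eq:join}, $m_\alpha^*$ and $m_\alpha$ have the same last two coordinates. So $x\vee m_\alpha=m_\alpha^*$ forces $u(x)>\alpha$, which shows $\kappa^d(m_\alpha)=k_\alpha$. Dually, $\kappa(j_\alpha)=n_\alpha$ and $\kappa^d(n_\alpha)=j_\alpha$.

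Let $x=(u,v,w)$. Then $\bigvee_{\alpha<u}k_\alpha=(u,\Lambda,\hat0)$, which is $x$ if $v=\Lambda$. If $v<\Lambda$, choose $\beta>v$ with $c(\beta)=w$. Then $j_v,j_\beta\le x$, and $x=(u,\Lambda,\hat0)\vee j_v\vee j_\beta$. So the $k_\alpha$ and $j_\alpha$ form a join-dense set. Dually the $m_\alpha$ and $n_\alpha$ form a meet-dense set. Hence $L_K$ is a $\kappa$-lattice with exactly these irreducible elements.

\emph{The extremal chain.} The labelling quiver has arrows $k_\beta\to k_\alpha$ and $j_\alpha\to j_\beta$ exactly when $\alpha<\beta$. It has no arrow $k_\alpha\to j_\beta$. It has an arrow $j_\alpha\to k_\beta$ whenever $c(\alpha)=\hat1$ and $c(\beta)=\hat0$, and such $\alpha,\beta$ can be taken arbitrarily large. So the only admissible order is
\[
k_0\prec k_1\prec\cdots\ \cdots\prec j_1\prec j_0,
\]
and the successor-closed sets are its initial segments. By Proposition \ref{prop:orders}, the splitting elements form the unique extremal chain $\X$. It consists of the elements of types (b) and (c).

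\emph{Intervals.} Let $y<z$. If $u(y)<u(z)$, then $k_{u(y)}$ separates $[y,z]$, so this interval contains a labelled cover. Dually the same holds if $v(y)\neq v(z)$. In the remaining case we call $[y,z]$ \emph{vertical}. Its elements then have type (a), and it is isomorphic to the interval $[w(y),w(z)]$ of $K$. This proves the claim on weak atomicity. Choosing $u,v$ with $c(u)=\hat1$ and $c(v)=\hat0$ gives a vertical interval isomorphic to $K$, which proves (2).

By Lemma \ref{lem:split}, $\LM(L_K)\subseteq\X$, and every obstruction for an element of $\X$ is vertical. Let $[y,z]$ be vertical, with first coordinates $(u,v)$. If $x\in\X$ and $x<t$, then $w(y\vee x)=w(y)$, so $z\not\le y\vee x$. Hence such an $x$ is left modular, and dually so is each $x>t$ in $\X$. On the other hand,
\[
y\vee t=(\Lambda,v,\hat1)\ge z\qquad\text{and}\qquad z\wedge t=(u,\Lambda,\hat0)\le y ,
\]
so $t$ is not left modular. This proves (1).

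\emph{Semidistributivity.} Let $K$ be semidistributive. Suppose $d=x\vee y=x\vee z$, with $u(y)\le u(z)$, and put $e=x\vee(y\wedge z)\le d$. By duality it is enough to show $e=d$.

Either $v(x)=v(d)$, or $v(y)=v(z)=v(d)<\Lambda$ and $y\wedge z\ge j_{v(d)}$. In both cases $v(e)=v(d)$. Also $u(y\wedge z)=u(y)$. If $u(d)=\Lambda$, then $u(x)=\Lambda$ or $u(y)=\Lambda$, so $u(e)=\Lambda$ and $e=d$. If $u(d)<\Lambda$, then $w(d)=w(x)\vee w(y)=w(x)\vee w(z)$. Semidistributivity of $K$ gives $w(e)=w(d)$, and then \eqref{eq:join} gives $u(e)=u(d)$.
\end{proof}

Taking for $K$ the two-element chain, we obtain a countable, weakly atomic, semidistributive $\kappa$-lattice which is extremal but not left modular.

\subsection{A completely semidistributive example}
We perform Day's doubling \cite{Da} on infinitely many intervals at once. For finite lattices, the effect of doubling on extremality and left modularity was determined by Segovia \cite{Se}.

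Let $P$ be a complete lattice and $\Sigma$ a set of nonempty intervals $I=[I^-,I^+]$ of $P$. Put $\Sigma(x)=\{I\in\Sigma\mid x\in I\}$, and let $P[\Sigma]$ be the set of pairs $(x,E)$ with $x\in P$ and $E\subseteq\Sigma(x)$. Set
\[
(x,E)\le(x',E')\iff x\le x'\ \text{ and }\ E\cap\Sigma(x')\subseteq E'.
\]
This relation is transitive because intervals are convex. The join of a family $(x_i,E_i)$ is $\bigl(x,\Sigma(x)\cap\bigcup_iE_i\bigr)$, where $x=\bigvee_i x_i$. Replacing $E$ by $\Sigma(x)\setminus E$ gives an anti-isomorphism onto $P^{\mathrm{op}}[\Sigma]$. So $P[\Sigma]$ is a complete lattice, and the projection $y\mapsto\bar y$ onto $P$ preserves all joins and meets. We write $E(y)$ for the second coordinate of $y$.

\begin{lemma}\label{lem:double}
Let $P$ be completely semidistributive. Assume that, for all $x\in P$,
\begin{equation}\label{eq:dense}
x=\bigvee\{I^-\mid I\in\Sigma,\ I^-\le x,\ x\notin I\}=\bigwedge\{I^+\mid I\in\Sigma,\ x\le I^+,\ x\notin I\}.
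\end{equation}
Then $P[\Sigma]$ is a completely semidistributive $\kappa$-lattice. Its completely join-irreducible elements are the $j_I=(I^-,\{I\})$, and $\kappa(j_I)=(I^+,\Sigma(I^+)\setminus\{I\})$. There is an arrow $j_I\to j_J$ in its labelling quiver if and only if $I^-\not\le J^+$.
\end{lemma}

\begin{proof}
Suppose $y\vee x_i=z$ for all $i$ in a nonempty set, and put $e=y\vee\bigwedge_i x_i\le z$. Then $\bar e=\bar z$, by the hypothesis on $P$. Let $I\in E(z)$. Either $I\in E(y)$, or $I\in E(x_i)$ for all $i$. In the latter case $j_I\le x_i$ for all $i$. In both cases $j_I\le e$, and so $I\in E(e)$. Thus $e=z$, and the other law is dual.

The elements strictly below $j_I$ are those below $(I^-,\emptyset)$, so $j_I$ is completely join-irreducible. The elements above $(I^-,\emptyset)$ and not above $j_I$ are the pairs $(x,E)$ with $x\in I$ and $I\notin E$. The greatest of them is $(I^+,\Sigma(I^+)\setminus\{I\})$, which is therefore $\kappa(j_I)$. By \eqref{eq:dense}, a pair $(x,E)$ is the join of those $j_I$ for which either $I\in E$, or $I^-\le x$ and $x\notin I$. Dually the $\kappa(j_I)$ form a meet-dense set. So $P[\Sigma]$ is a $\kappa$-lattice by Lemma \ref{lem:labels}, and it has no other irreducible elements. Finally, for $I\ne J$ we have $j_I\le\kappa(j_J)$ if and only if $I^-\le J^+$.
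\end{proof}

We apply this to a continuous version of the pentagon, in the spirit of Schmidt's lattices $M_3[D]$ \cite{Sc}. With the componentwise order, let
\[
P=\{(x_1,x_2,x_3)\in[0,1]^3\mid \min(x_1,x_3)\le x_2\le x_1\}.
\]
Meets in $P$ are componentwise. A join is obtained from the componentwise supremum $x$ by replacing $x_2$ with $\max(x_2,\min(x_1,x_3))$. The map
\[
\delta(x_1,x_2,x_3)=\bigl(1-x_3,\ 1-\max(x_2,x_3),\ 1-x_1\bigr)
\]
is an order-reversing involution of $P$.

\begin{lemma}\label{lem:P}
The lattice $P$ is completely semidistributive.
\end{lemma}

\begin{proof}
Using $\delta$, it is enough to check the law for meets. Suppose $z\wedge x^i=y$ for all $i$ in a nonempty set, and let $x$ be the componentwise supremum of the $x^i$. Then $\min(z_k,x_k)=y_k$ for $k=1,2,3$. It remains to show that $\min(z_2,x_1,x_3)\le y_2$.

Suppose that $z_2,x_1,x_3>y_2$. The first of these inequalities gives $x^i_2=y_2$ for all $i$. Since $z_1\ge z_2$, we also have $y_1=\min(z_1,x_1)>y_2$. Hence $x^i_1\ge y_1>x^i_2$, and the definition of $P$ forces $x^i_3\le x^i_2=y_2$ for all $i$. So $x_3\le y_2$, a contradiction.
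\end{proof}

Let $\Sigma'$ consist of the following intervals, for rational $r$ with $0<r<1$:
\begin{align*}
I^1_r&=[(0,0,r),(1,1,r)], & I^2_r&=[(0,0,r),(1,r,r)],\\
I^3_r&=[(r,0,0),(r,r,1)], & I^4_r&=[(r,r,0),(r,r,1)].
\end{align*}
Put $o=(0,0,1)$, let $O=\{o\}$, and let $\Sigma=\Sigma'\cup\{O\}$.

\begin{theorem}\label{thm:csd}
Both $P[\Sigma]$ and $P[\Sigma']$ are extremal, completely semidistributive $\kappa$-lattices, and neither is weakly atomic. Moreover:
\begin{enumerate}
\item $P[\Sigma]$ is not left modular.
\item $P[\Sigma']$ is left modular, but has an extremal chain which is not left modular.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\in P$, the intervals $I^1_r$ with $r<x_3$, $I^3_r$ with $r<x_1$, and $I^4_r$ with $r<x_2$ give the first equality in \eqref{eq:dense}. The involution $\delta$ fixes $o$, exchanges $I^1_r$ with $I^3_{1-r}$, and exchanges $I^2_r$ with $I^4_{1-r}$. This gives the second equality. So Lemmas \ref{lem:double} and \ref{lem:P} apply to both $\Sigma$ and $\Sigma'$.

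Suppose that we choose a point $c_I\in I$ for each $I$, all lying on one chain of $P$. If $c_I\le c_J$, then $I^-\le J^+$. So an arrow $j_I\to j_J$ forces $c_I>c_J$, and any total order refining the order of the points $c_I$ is admissible. Choose $(0,0,r)$ in $I^1_r$ and $I^2_r$, the point $o$ in $O$, and $(r,r,1)$ in $I^3_r$ and $I^4_r$. This shows that both lattices are extremal. In the resulting orders, the set $S$ of all $j_{I^1_r}$ and $j_{I^2_r}$ is an initial segment. Its join is $t=(o,\emptyset)$.

Fix irrational numbers $0<\xi<\eta<1$. The points $(\eta,\zeta,\xi)$ with $\xi\le\zeta\le\eta$ lie in no member of $\Sigma$. Hence, in either lattice,
\[
y=((\eta,\xi,\xi),\emptyset)\qquad\text{and}\qquad z=((\eta,\eta,\xi),\emptyset)
\]
bound an interval isomorphic to the real interval $[\xi,\eta]$. So neither lattice is weakly atomic. We have $\bar y\vee o=(\eta,\eta,1)\ge\bar z$ and $\bar z\wedge o=(0,0,\xi)\le\bar y$. Since $\Sigma(\bar y)=\Sigma(\bar z)=\emptyset$, it follows that $z\le y\vee t$ and $z\wedge t\le y$. Thus $t$ is not left modular in either lattice. This proves the second assertion of (2).

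In $P[\Sigma]$ there are arrows from every $j_{I^3_r}$ and $j_{I^4_r}$ to $j_O$, and from $j_O$ to every element of $S$. So $S$ is an initial segment of every admissible order, and every extremal chain contains $t$. Since left modular chains are extremal, (1) follows.

It remains to find a left modular chain in $P[\Sigma']$. For $\rho\in[0,1]$, put $d_\rho=(\rho,\rho,\rho)$. All four intervals with index $r$ contain $d_r$. So any total order $\preceq$ refining the order of the indices is admissible. Let $x\in\X_\preceq$, and let $\rho\in[0,1]$ be the supremum of the indices occurring in $\varphi(x)$. Then $\varphi(x)$ contains all $j_I$ of index less than $\rho$, and so $\bar x=d_\rho$.

Suppose that $[a,b]$ is an obstruction for $x$. Then $\bar b\le\bar a\vee d_\rho$ and $\bar b\wedge d_\rho\le\bar a$. Joins and meets with $d_\rho$ are componentwise, so $\bar a=\bar b$. For any $I\in E(b)\setminus E(a)$, the element $j_I$ then separates $[a,b]$. As $x$ is splitting, this contradicts Lemma \ref{lem:split}(2). Hence $\X_\preceq$ is left modular.
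\end{proof}

In particular, Theorem \ref{thm:A}(3) covers left modular lattices, such as $P[\Sigma']$, which belong to neither family of \cite{AIMP}. We close by noting where our results stop.

\begin{remark}
Let $K$ be the real interval $[0,1]$. By Theorem \ref{thm:universal}, $L_K$ is a semidistributive $\kappa$-lattice. No cover of $L_K$ is vertical, so all covers are labelled. For each vertex $i$, the join of the initial segment ending at $i$ is left modular, so $\hQ_{L_K}$ is acyclic by \eqref{eq:closed}. Yet $L_K$ is not left modular, and $\LM(L_K)$ is not closed under joins, since $t=\bigvee_\alpha k_\alpha$. Thus, in Theorems \ref{thm:A}(3) and \ref{thm:C}(1), dense semidistributivity cannot be replaced by the labelling of all covers.

For $\kappa$-lattices which are neither weakly atomic nor densely semidistributive, the only exact criterion we have is Proposition \ref{prop:general}. By Theorem \ref{thm:csd}(2), the condition there can depend on the admissible order.

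\textbf{Question:} Is there a criterion for the left modularity of an arbitrary $\kappa$-lattice which does not involve the choice of an admissible order?
\end{remark}

\end{document}
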